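\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amssymb,mathrsfs}
\usepackage{enumerate}

\newcommand{\ox}{\otimes}
\newcommand{\x}{\times}
\newcommand{\vt}{\vartheta}
\newcommand{\vf}{\varphi}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CO}{\mathscr{O}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\qf}[1]{\langle #1\rangle}
\newcommand{\wh}{\widehat}
\newcommand{\ol}{\overline}
\newcommand{\an}{\mathrm{an}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\rk}{rk}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}

\title[A Hasse--Minkowski theorem for real function fields]{Signatures of hermitian forms and a Hasse--Minkowski Theorem for real function fields}
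\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $F$ be a formally real field of transcendence degree $n$ over a real closed field. It is shown that the rank and the total signature of a hermitian form over an $F$-division algebra with involution determine its Witt index up to an error of at most $2^n$. Up to the same error, the Witt index equals the least of the Witt indices over the completions of $F$ at its orderings. The bound does not depend on the algebra, the involution or the form, and is optimal within a factor of two.
\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the extent to which real data decide the isotropy of a hermitian form over an algebra with involution, of any kind and any Schur index.

Signatures of such forms were used by Bayer-Fluckiger and Parimala \cite{BP} in their work on the Hasse principle, and were developed over arbitrary formally real fields by Astier and Unger \cite{AU2}. The general local-global principles of the real theory describe an unspecified multiple of a form. Lewis and Unger \cite{LU} proved that some multiple is hyperbolic when all signatures vanish. The theorem of Br\"ocker \cite{Br} and Prestel \cite{Pr} decides when some multiple of a quadratic form is isotropic. It has hermitian counterparts over special base fields \cite{LSU} and for involutions of the first kind in index at most two \cite{AU1}.

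Over a formally real field $F$ of transcendence degree $n$ over a real closed field we obtain a principle for the form itself. Write $i(h)$ for the Witt index of a hermitian form $h$ over an $F$-division algebra with involution, and $\wh F_P$ for the completion of $F$ at an ordering $P$. Our main result, Theorem~\ref{thm:main}, gives
\begin{equation}\label{eq:intro}
\min_P\, i(h\ox \wh F_P)-2^n\ \le\ i(h)\ \le\ \min_P\, i(h\ox \wh F_P).
\end{equation}
An error term is unavoidable, since a discrepancy of $2^{n-1}$ occurs for quadratic forms. We do not determine the best constant between these two values.

The proof passes through the asymptotic Witt index $w(h)$ of Section~\ref{sec:w}, which depends only on the rank and the total signature of $h$. In Section~\ref{sec:comp} we show that $0\le w(h)-i(h)\le 2^n$. Our tool is the variational argument with which Beraldo \cite{Ber} recently proved Lang's conjecture that \emph{nonreal} function fields in $n$ variables over $\R$ are $C_n$. We combine it with a count of totally isotropic subspaces in multiples of $h$, which takes the place of nonreality. The method also applies to division rings of infinite dimension over their centre, such as the Weyl skew fields.

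In particular, an anisotropic hermitian form of total signature zero has rank at most $2^{n+1}$, whatever the algebra. For quadratic forms this reads $u(F)\le 2^{n+1}$. For $n\ge 3$ this improves the bound $2^{n+2}-2n-6$ of Becher \cite{Bec}, which refined that of Elman and Lam \cite{EL}. It does not reach the bound $2^n$ conjectured by Pfister, which Benoist \cite{Ben} proved for surfaces over $\R$.

Sections~\ref{sec:pos} and~\ref{sec:HM} compare $w(h)$ with the local Witt indices over an arbitrary formally real field, and complete the proof of \eqref{eq:intro}. In Section~\ref{sec:res} we express $w(h)$, for function fields over $\R$, through the Sylvester signatures of iterated residue forms, and we deduce a version of Springer's odd degree theorem with bounded error.

\section{Preliminaries}

\subsection{Hermitian Forms and Witt Indices}\label{sec:herm}
Background for this section can be found in \cite[Chapter~I]{BOI} and \cite[Chapter~I]{Knus}.

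All fields have characteristic zero. By an \emph{$F$-division algebra with involution} we mean a finite-dimensional division algebra $D$ over $F$ with an involution $\vt$ whose field of symmetric central elements is $F$. We put
\[\delta(D,\vt):=\frac{\dim_F\Sym(D,\vt)}{\dim_F D}\le 1.\]
If $D$ has degree $d$, this is $(d+1)/2d$, $(d-1)/2d$ or $1/2$ according as $\vt$ is orthogonal, symplectic or unitary.

Forms are hermitian and nonsingular, and are defined on finite-dimensional right $D$-vector spaces. The \emph{rank} $\rk h$ is the dimension over $D$, and $N\x h$ is the orthogonal sum of $N$ copies of $h$. By Morita theory and scaling, this setting covers hermitian and skew-hermitian forms over all simple algebras with involution. The only exceptions correspond to alternating forms over a field, and these are hyperbolic.

Let $(V,h)$ be a form of rank $r$ and let $K/F$ be a field extension. We write $h_K$ or $h\ox K$ for the extended form over $D_K:=D\ox_FK$. Since $D_K$ need not be a division algebra, we normalize the \emph{Witt index} by
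\[i(h_K):=\max_U\ \frac{\dim_K U}{\dim_K D_K},\]
where $U$ runs through the totally isotropic $D_K$-submodules of $V\ox_FK$. For $K=F$ this is the usual Witt index. We have
\[i(h)\le i(h_K)\le r/2\quad\text{and}\quad i(h_K\perp h'_K)\ge i(h_K)+i(h'_K).\]

If $m\le i(h_K)$ is a positive integer, then $h_K$ has a totally isotropic submodule which is free of rank $m$. This is clear when $D_K$ is simple. Otherwise $D_K\simeq B\x B^{\mathrm{op}}$ with the exchange involution, and $V\ox_FK=V_1\oplus V_2$, where $V_1\simeq B^r$ and $V_2$ is its dual. In this case $i(h_K)=r/2$. We take a free submodule of rank $m$ of $V_1$, together with a free submodule of rank $m$ of its annihilator in $V_2$, which has rank $r-m\ge m$.

\subsection{Signatures}
Let $X_F$ be the space of orderings of $F$, let $P\in X_F$ and let $F_P$ be a real closure at $P$. The form $h\ox F_P$ corresponds under Morita equivalence to a form over $F_P$, $F_P(\sqrt{-1})$, $(-1,-1)_{F_P}$ or $F_P\x F_P$. The Sylvester signature of the latter form is the signature $\sign_Ph$; it is taken to be zero in the cases where the Witt group is torsion. Its sign is fixed by a tuple of reference forms as in \cite[\S3]{AU2}, whose choice will play no role. The \emph{total signature} of $h$ is the map $X_F\to\Z$, $P\mapsto\sign_Ph$.

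\begin{theorem}[{\cite[Theorem~4.1]{LU}}]\label{thm:LU}
If $h$ has total signature zero, then $N\x h$ is hyperbolic for some $N\ge1$.
\end{theorem}

For quadratic forms this is Pfister's local-global principle. It also holds when $X_F$ is empty, because $W(F)$ is then torsion. By Witt cancellation, forms $h$ and $h'$ of equal rank and equal total signature satisfy $N\x h\simeq N\x h'$ for some $N\ge 1$.

\subsection{Completions and Semiorderings}
For the material of this section see \cite{Pr}.

The open intervals of an ordering $P$ define a nondiscrete field topology on $F$, the \emph{$P$-topology}. The completion $\wh F_P$ is a field in which $F$ is dense. It is $\R$ if $P$ is archimedean. If $F$ has a $P$-convex valuation ring other than $F$, then $\wh F_P$ is the completion at the corresponding valuation.

A \emph{semiordering} of $F$ is a subset $S$ such that $1\in S$, $-1\notin S$, $S+S\subseteq S$, $F^2S\subseteq S$ and $S\cup -S=F$. The next lemma is part of Prestel's theory. We include the short argument.

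\begin{lemma}\label{lem:semi}
Let $S$ be a semiordering of $F$. There are $P\in X_F$ and a neighbourhood $I$ of $0$ in the $P$-topology such that $1-a\in S$ for all $a\in I$.
\end{lemma}

\begin{proof}
Let $\CO:=\{a\in F\mid N-a^2\in S\text{ for some }N\in\N\}$. The identities
\begin{align*}
2(N+N')-(a+b)^2&=2(N-a^2)+2(N'-b^2)+(a-b)^2,\\
NN'-a^2b^2&=b^2(N-a^2)+N(N'-b^2)
\end{align*}
show that $\CO$ is a ring. If $a\notin\CO$, then $a^2-1\in S$, whence $1-a^{-2}\in S$. So $\CO$ is a valuation ring, and every $a$ in its maximal ideal $\fm$ satisfies $1-a^2\in S$. It follows that
\[1-a=\tfrac12\bigl((1-a)^2+(1-a^2)\bigr)\in S\qquad\text{for all }a\in\fm.\]
If $c=1+\sum a_j^2$ were in $\fm$, we would get $1-2c\in S$ and hence $-1\in S$. Thus $\CO/\fm$ is formally real.

If $\CO\ne F$, the Baer--Krull theorem provides an ordering $P$ for which $\fm$ is convex, and we take $I=\fm$. If $\CO=F$, the identity $N+1-2a=(N-a^2)+(1-a)^2$ shows that $S$ is archimedean. An archimedean semiordering is an ordering \cite[\S1]{Pr}, so we may take $P=S$ and $I=(-1,1)$.
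\end{proof}

\section{The Asymptotic Witt Index}\label{sec:w}

The sequence $i(N\x h)$ is superadditive in $N$ and is bounded by $N\rk(h)/2$. Hence the following limit exists.

\begin{definition}
The \emph{asymptotic Witt index} of $h$ is
\[w(h):=\lim_{N\to\infty}\frac{i(N\x h)}{N}=\sup_{N\ge1}\frac{i(N\x h)}{N}.\]
The same formula defines $w(h_K)$ for an extension $K/F$, and defines $w$ for forms over any division ring with involution of characteristic zero.
\end{definition}

It is immediate that $i(h)\le w(h)\le w(h_K)\le\rk(h)/2$ and that $w(N\x h)=N\,w(h)$.

\begin{lemma}\label{lem:an}
Let $h_\an$ be the anisotropic part of a form $h$ over a division ring with involution. Then $w(h)-i(h)=w(h_\an)$.
\end{lemma}

\begin{proof}
Witt decomposition gives $i(N\x h)=N\,i(h)+i(N\x h_\an)$. Divide by $N$ and pass to the limit.
\end{proof}

\begin{proposition}\label{prop:sign}
For forms over an $F$-division algebra with involution, $w(h)$ depends only on the rank and the total signature of $h$. If the total signature is zero, then $w(h)=\rk(h)/2$.
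\end{proposition}

\begin{proof}
If $N\x h\simeq N\x h'$, then $w(h)=w(h')$. If $N\x h$ is hyperbolic, then $w(h)=\rk(h)/2$. Now apply Theorem~\ref{thm:LU}.
\end{proof}

\begin{remark}
A quadratic form over a formally real field is Witt equivalent to $q_0\perp q_1$, where all multiples of $q_0$ are anisotropic and $q_1$ is torsion. Hence $w-i\le u(F)/2$ for quadratic forms, where $u(F)$ is the supremum of the dimensions of the anisotropic torsion forms. This decomposition comes from the reduced theory, which uses that a sum of values of $\qf a$ has the same sign as $a$ at every ordering. A sum of values of an indefinite hermitian form of rank one can have a different signature, so the argument does not carry over. We will compare $w$ and $i$ directly.
\end{remark}

\section{Comparison of the Two Witt Indices}\label{sec:comp}

Throughout this section $R$ is a real closed field.

\subsection{Quadratic Maps: the Real Closed Case}
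The following lemma is a variant, for quadratic maps, of \cite[Lemma~2]{Ber}, and we follow the idea of that proof. Index estimates of this type are also familiar from Agrachev's work on quadratic maps, cf.~\cite{AL}.

\begin{lemma}\label{lem:quad}
Let $q:V\to W$ be a homogeneous quadratic map between finite-dimensional $R$-vector spaces, with $q(x)\neq0$ for all $x\ne0$. There are a linear map $\lambda:W\to R$ and a subspace $V_0\subseteq V$ of codimension at most $\dim W$ such that $\lambda\circ q$ is positive definite on $V_0$.
\end{lemma}

\begin{proof}
We may assume that $V\ne0$. Choose positive definite inner products on $V$ and $W$. The unit sphere of $V$ is a closed and bounded semialgebraic set, so $\|q\|^2$ attains a minimum $\mu>0$ on it, say at $x$. By homogeneity, $\|q(z)\|^2\ge\mu\|z\|^4$ for all $z\in V$.

Write $q(x+y)=q(x)+b(x,y)+q(y)$. Let $V_0$ be the kernel of the linear map $b(x,\cdot):V\to W$ and let $\lambda:=(q(x),\cdot)$. Consider $y\in V_0$. After changing its sign we may assume that $(x,y)\ge0$. For every $\tau>0$ we have $q(x+\tau y)=q(x)+\tau^2q(y)$, and therefore
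\[\mu+2\tau^2\lambda(q(y))+\tau^4\|q(y)\|^2\ \ge\ \mu\|x+\tau y\|^4\ \ge\ \mu+2\mu\tau^2\|y\|^2.\]
Since $\tau$ can be taken arbitrarily small in $R$, we obtain $\lambda(q(y))\ge\mu\|y\|^2$.
\end{proof}

\subsection{Division Rings of Polynomial Growth}
Let $D$ be a division ring containing $R$ in its centre, and let $\vt$ be an $R$-linear involution on $D$. Here $D$ may have infinite dimension over its centre.

\begin{definition}\label{def:filt}
A \emph{filtration of degree $n$} for $(D,\vt)$ is a chain $1\in B_0\subseteq B_1\subseteq\cdots$ of finite-dimensional $\vt$-stable $R$-subspaces of $D$, with union $B$, such that:
\begin{enumerate}[$(i)$]
\item there is an $e\in\N$ with $B_sB_t\subseteq B_{s+t+e}$ for all $s,t$;
\item $t^{-n}\dim_RB_t$ tends to a finite positive limit;
\item for any $a_1,\dots,a_k\in D$ there is a nonzero $b\in B$ with $a_jb\in B$ for all $j$.
\end{enumerate}
Its \emph{density} is $\delta:=\limsup_t\,\dim_R(B_t\cap\Sym(D,\vt))/\dim_RB_t$.
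\end{definition}

\begin{theorem}\label{thm:growth}
If $(D,\vt)$ has a filtration of degree $n$ and density $\delta$, then every form $h$ over $(D,\vt)$ satisfies
\[w(h)-2^n\delta\le i(h)\le w(h).\]
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:an} we may assume that $h$ is anisotropic. Let $N\ge1$ and $m:=i(N\x h)$. We have to show that $m\le 2^n\delta N$.

Let $(a_{jk})$ be a Gram matrix of $h$, and choose $0\ne b\in B$ with all $a_{jk}b\in B$. Multiplying the basis by $b$ replaces $a_{jk}$ by $\vt(b)a_{jk}b\in B$. So we may assume that $h$ is defined on $D^r$ by a matrix with entries in $B$. Let $u_1,\dots,u_m$ be a basis of a totally isotropic subspace of $(D^r)^N$. By $(iii)$ again, we may assume that the coordinates of the $u_j$ lie in $B$.

Put $V_t:=B_t^{\,r}$. By $(i)$ there is a $c\in\N$, independent of $t$, with the following two properties for all $t\ge c$. Firstly, $q(x):=h(x,x)$ defines a quadratic map
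\[q:V_t\longrightarrow W_t:=B_{2t+c}\cap\Sym(D,\vt).\]
Secondly, the $R$-vector space
\[U_t:=u_1B_{t-c}+\dots+u_mB_{t-c}\]
is contained in $V_t^N$. Since the $u_j$ are linearly independent over $D$, we have $\dim_RU_t=m\dim_RB_{t-c}$.

As $h$ is anisotropic, Lemma~\ref{lem:quad} applies to $q$. It gives $\lambda:W_t\to R$ and a subspace $V_t'\subseteq V_t$ of codimension at most $\dim_RW_t$ on which $\lambda\circ q$ is positive definite. If $(x_1,\dots,x_N)\in U_t\cap (V_t')^N$, then $\sum_jq(x_j)=0$, so $\sum_j\lambda(q(x_j))=0$ and all $x_j$ vanish. Hence $U_t$ embeds in $(V_t/V_t')^N$, and
\[m\,\dim_RB_{t-c}\le N\dim_RW_t.\]
By $(ii)$ the quotient $\dim_RB_{2t+c}/\dim_RB_{t-c}$ tends to $2^n$. Letting $t\to\infty$ gives $m\le2^n\delta N$.
\end{proof}

\begin{example}
Let $D$ be the skew field of fractions of the $k$-th Weyl algebra over $R$, with $\vt(x_j)=x_j$ and $\vt(\partial_j)=-\partial_j$. The filtration by total degree has degree $2k$ and density $1/2$, and $(iii)$ is the Ore condition. Thus $w(h)-i(h)\le 2^{2k-1}$. In particular an anisotropic form which is torsion in $W(D,\vt)$ has rank at most $4^k$. For the skew field of the enveloping algebra of a Lie algebra $\mathfrak g$ of dimension $n\ge1$, with $\vt=-1$ on $\mathfrak g$, the corresponding bound on the rank is $2^n$.
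\end{example}

\subsection{Function Fields}

\begin{theorem}\label{thm:ff}
Let $F$ be a field of transcendence degree $n$ over $R$ and let $(D,\vt)$ be an $F$-division algebra with involution. Then every form $h$ over $(D,\vt)$ satisfies
\[w(h)-2^n\delta(D,\vt)\le i(h)\le w(h).\]
\end{theorem}

\begin{proof}
Again we may assume that $h$ is anisotropic, and we have to bound $m:=i(N\x h)$. Choose an $F$-basis $e_1=1,e_2,\dots,e_k$ of $D$ consisting of symmetric and skew-symmetric elements. Let $C=R[y_1,\dots,y_p]\subseteq F$ be a finitely generated subalgebra containing the structure constants of $D$. Enlarge $C$ so that $B:=\bigoplus_jCe_j$ contains the entries of a Gram matrix of $h$, and the coordinates of a basis of a totally isotropic subspace of $N\x h$ of dimension $m$.

Let $F_0$ be the field of fractions of $C$ and let $n_0\le n$ be its transcendence degree. Then $D_0:=\bigoplus_jF_0e_j$ is a finite-dimensional domain, hence a division ring, and it is stable under $\vt$. The form $h$ comes from an anisotropic form $h_0$ over $D_0$ with $i(N\x h_0)\ge m$.

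Let $C_t$ be the span of the monomials of degree at most $t$ in $y_1,\dots,y_p$. For large $t$, $\dim_RC_t$ is a polynomial in $t$ of degree $n_0$. Hence $B_t:=\bigoplus_jC_te_j$ is a filtration of degree $n_0$ and density $\delta(D,\vt)$ for $(D_0,\vt)$. Theorem~\ref{thm:growth} gives $m/N\le w(h_0)\le2^{n}\delta(D,\vt)$.
\end{proof}

\begin{corollary}\label{cor:sign}
Let $F$ and $(D,\vt)$ be as in Theorem~\ref{thm:ff}, and let $\delta=\delta(D,\vt)$.
\begin{enumerate}[$(i)$]
\item An anisotropic form of total signature zero has rank at most $2^{n+1}\delta$. In particular $u(F)\le 2^{n+1}$.
\item If $h$ and $h'$ have the same rank $r$ and the same total signature, then $|i(h)-i(h')|\le2^n\delta$.
\item Forms $h$ and $h'$ as in $(ii)$ have isometric orthogonal summands of rank at least $r-2^n\delta$.
\end{enumerate}
\end{corollary}

\begin{proof}
Statements $(i)$ and $(ii)$ follow from Theorem~\ref{thm:ff} and Proposition~\ref{prop:sign}. For $(iii)$, the same results give $i(h\perp-h')\ge r-2^n\delta$. If $h\perp -h'$ is isotropic, then $h$ and $h'$ represent a common nonzero element $a$, because an isotropic form represents every symmetric element. Splitting off $\qf a_\vt$ from both forms lowers $i(h\perp-h')$ by one, and we conclude by induction.
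\end{proof}

\section{Existence of Totally Positive Matrices}\label{sec:pos}

In this section $F$ is any formally real field and $T$ is the set of sums of squares in $F$, including $0$. We write $\Sym_s(F)$ for the space of symmetric $s\x s$ matrices. The proof of the next result adapts Prestel's proof of the Br\"ocker--Prestel theorem \cite{Pr} to cones in a vector space.

\begin{proposition}\label{prop:pos}
Let $\Lambda\subseteq\Sym_s(F)$ be a linear subspace. Assume that for every $P\in X_F$ the space $\Lambda\ox_F\wh F_P$ contains a matrix $gg^t$ with $g\in\mathrm{GL}_s(\wh F_P)$. Then $\Lambda$ contains a matrix which is positive definite at every ordering of $F$.
\end{proposition}

\begin{proof}
Let $W:=\Sym_s(F)/\Lambda$, and let $C\subseteq W$ be the image of the set of finite sums $\sum x_jx_j^t$ with $x_j\in F^s$. It suffices to show that $C=W$. Indeed, the class of $-I_s$ then lies in $C$, so that $\Lambda$ contains a matrix $I_s+\sum x_jx_j^t$.

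\emph{Step 1: $C$ is dense in $W$ in every $P$-topology.}
Let $K=\wh F_P$ and let $gg^t\in\Lambda\ox K$ be as in the statement. With the usual notation for basis vectors and matrix units we have, for $a\in K$ and $j\ne k$,
\begin{align*}
a(E_{jk}+E_{kj})+a^2E_{jj}+E_{kk}&=(ae_j+e_k)(ae_j+e_k)^t,\\
aE_{jj}+(1+a^2/4)E_{jj}&=(1+a/2)^2e_je_j^t.
\end{align*}
So any $A'\in\Sym_s(K)$ becomes a sum of matrices $xx^t$ after adding a diagonal matrix whose entries are sums of squares. If $c$ is the sum of these entries, then $A'+cI_s$ is also a sum of matrices $xx^t$.

Apply this to $A'=g^{-1}A(g^{-1})^t$, where $A\in\Sym_s(F)$. We obtain $A+c\,gg^t=\sum x_jx_j^t$ with $x_j\in K^s$. Approximating the $x_j$ by vectors in $F^s$ gives elements of $C$ arbitrarily close to the class of $A$.

\emph{Step 2: construction of a semiordering.}
Suppose that $C\ne W$. Call a subset of $W$ a \emph{cone} if it contains $0$ and is closed under addition and under multiplication by $T$. Since $F=T-T$, a cone containing a basis of $W$ and its negative is all of $W$. By Zorn's lemma, $C$ is therefore contained in a maximal proper cone $M$.

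If $z\notin M$, then $M+Tz=W$. Thus $-z=m+tz$ for some $m\in M$ and $t\in T$, and $-z=(1+t)^{-1}m\in M$. So $W=M\cup-M$. Write $z\preceq z'$ for $z'-z\in M$. Fix $e\in M$ with $-e\notin M$. Then
\[S:=\{a\in F\mid ae\in M\}\]
is a semiordering of $F$. Let $P$ and $I$ be as in Lemma~\ref{lem:semi}.

\emph{Step 3: a contradiction.}
Choose a basis $z_1,\dots,z_k$ of $W$ contained in $M$. Since $M-Te=W$, there are $t_j\in T$ with $z_j\preceq t_je$. Choose first a small $b\in F^\x$, and then a neighbourhood $J$ of $0$ in the $P$-topology, such that
\[k\,t_j(b^2+a^2b^{-2})\in I\qquad\text{for all }a\in J\text{ and all }j.\]
For $a\in J$ we have $(b-ab^{-1})^2z_j\in M$, and hence
\[2az_j\ \preceq\ (b^2+a^2b^{-2})z_j\ \preceq\ (b^2+a^2b^{-2})t_je\ \preceq\ \tfrac1ke.\]
Consequently $z\preceq\frac12e$ for all $z$ in the neighbourhood $Jz_1+\dots+Jz_k$ of $0$. By Step~1 some such $z$ satisfies $z-e\in C\subseteq M$. Then $e\preceq z\preceq\frac12e$, so $-e\in M$. This contradicts the choice of $e$.
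\end{proof}

\section{The Hasse--Minkowski Theorem}\label{sec:HM}

The next result holds over every formally real field. Its proof transfers the tautological isotropic subspace from a variety down to $F$. The role of the trace is played by a linear functional, which Proposition~\ref{prop:pos} allows us to choose totally positive.

\begin{theorem}\label{thm:local}
Let $F$ be formally real and let $h$ be a form over an $F$-division algebra with involution $(D,\vt)$. Then
\[w(h)\ge\min_{P\in X_F}i(h\ox\wh F_P).\]
\end{theorem}

\begin{proof}
The local indices lie in a finite set of rational numbers, so their minimum $\ell$ exists. Let $V$ be the space underlying $h$. We first show that $w(h)\ge m$ for every integer $m\le\ell$ with $0<2m<\rk h$.

Let $Y$ be the projective $F$-variety of totally isotropic submodules of $V$ that are locally free of rank $m$ over $D$, cf.~\cite{MPW}. Over an algebraic closure, $Y$ is a symplectic Grassmannian, a variety of two-step flags, or an orthogonal Grassmannian of subspaces of less than half the dimension. In each case $Y$ is geometrically integral and homogeneous under the identity component $G$ of the isometry group of $h$.

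Let $K=\wh F_P$ for some $P\in X_F$. By Section~\ref{sec:herm}, $Y(K)$ is not empty. Since $G(K)$ is Zariski dense in $G_K$ \cite[Corollary~18.3]{Bo}, the set $Y(K)$ is Zariski dense in $Y_K$.

Fix a very ample line bundle $\CO(1)$ on $Y$, and let $\mathscr U\subseteq V\ox_F\CO_Y$ be the tautological subbundle. For $t\ge1$ put
\[L_t:=H^0(Y,\CO(t)),\qquad s:=\dim_FL_t,\qquad U_t:=H^0(Y,\mathscr U(t)).\]
Then $U_t$ is a $D$-subspace of $V\ox_FL_t$. The vector bundle $\mathscr U$ has rank $m\dim_FD$, so a comparison of the leading terms of Hilbert polynomials gives
\begin{equation}\label{eq:hilb}
\lim_{t\to\infty}\frac{\dim_DU_t}{\dim_FL_t}=m.
\end{equation}

A linear map $\lambda:L_{2t}\to F$ defines a symmetric bilinear form $\vf_\lambda(f,f'):=\lambda(ff')$ on $L_t$. If $u=\sum v_j\ox f_j$ and $u'=\sum v'_k\ox f'_k$ belong to $U_t$, then
\[\sum_{j,k}h(v_j,v'_k)\ox f_jf'_k=0\quad\text{in }D\ox_FL_{2t},\]
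because $\mathscr U$ is totally isotropic. Hence $U_t$ is totally isotropic for $h\ox\vf_\lambda$, for every $\lambda$.

Choose a basis of $L_t$ and let $\Lambda\subseteq\Sym_s(F)$ be the space of Gram matrices of the forms $\vf_\lambda$. We check the hypothesis of Proposition~\ref{prop:pos} over $K=\wh F_P$. By the density of $Y(K)$ there are points $y_1,\dots,y_s\in Y(K)$ such that, after trivializing $\CO(1)$ at these points, evaluation is an isomorphism $L_t\ox K\to K^s$. The functional $f\mapsto\sum_jf(y_j)$ on $L_{2t}\ox K$ gives the form $\sum_jf(y_j)f'(y_j)$ on $L_t\ox K$. Its Gram matrix lies in $\Lambda\ox K$ and has the form $gg^t$ with $g$ invertible.

Proposition~\ref{prop:pos} now provides a $\lambda$ over $F$ such that $\vf_\lambda$ is positive definite at all orderings. By Pfister's local-global principle, $N\x\vf_\lambda\simeq Ns\x\qf1$ for some $N\ge1$. Therefore
\[i(Ns\x h)=i\bigl(N\x(h\ox\vf_\lambda)\bigr)\ge N\dim_DU_t.\]
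Thus $w(h)\ge\dim_DU_t/\dim_FL_t$ for all $t$, and $w(h)\ge m$ by \eqref{eq:hilb}.

To finish, we may assume that $\ell>0$. Let $k$ be a positive integer such that $k\ell$ is an integer greater than $1$. Applying the above to $k\x h$ and $m=k\ell-1$ gives $k\,w(h)\ge k\ell-1$. Since $k$ can be arbitrarily large, $w(h)\ge\ell$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $F$ be a formally real field of transcendence degree $n$ over a real closed field, let $(D,\vt)$ be an $F$-division algebra with involution and let $h$ be a hermitian form over $(D,\vt)$. Then
\[\min_{P\in X_F}i(h\ox\wh F_P)-2^n\delta(D,\vt)\ \le\ i(h)\ \le\ \min_{P\in X_F}i(h\ox\wh F_P).\]
In particular, $h$ is isotropic if $i(h\ox\wh F_P)>2^n\delta(D,\vt)$ for every $P\in X_F$.
\end{theorem}

\begin{proof}
The upper bound is clear. The lower bound follows from Theorems~\ref{thm:ff} and~\ref{thm:local}.
\end{proof}

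Suppose that $F$ has finite transcendence degree $n\ge1$ over $\R$. Let $\Omega_F$ be the set of valuations of rank one on $F$ that are trivial on $\R$ and have formally real residue field. For $v\in\Omega_F$, the residue field has transcendence degree at most $n-1$ and the value group has rational rank at most $n$. Every $P\in X_F$ is nonarchimedean, and the proper $P$-convex valuation rings form a finite nonempty chain. The largest of them defines a $v\in\Omega_F$, and $\wh F_P$ is the completion $\wh F_v$.

\begin{example}
The error term in Theorems~\ref{thm:ff} and~\ref{thm:main} cannot be lowered below $2^{n-1}$ for quadratic forms. Let $F=\R(x_1,\dots,x_n)$ with $n\geq 1$, and let
\[\pi:=\qf{1,-(1+x_1^2)}\ox\dots\ox\qf{1,-(1+x_n^2)}.\]
The embedding $F\to\C((y_1))\cdots((y_n))$ given by $x_j\mapsto\sqrt{-1}\,(1-y_j)^{1/2}$ sends $1+x_j^2$ to $y_j$. So $\pi$ is anisotropic, while $w(\pi)=2^{n-1}$ by Proposition~\ref{prop:sign}.

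Let $v\in\Omega_F$. Up to a square, each $1+x_j^2$ is a unit whose residue is a sum of squares. By a theorem of Pfister \cite[Chapter~XI, \S4]{Lam}, an $(n-1)$-fold Pfister form over a field of transcendence degree at most $n-1$ over $\R$ represents every nonzero sum of squares. Hence the reduction of $\pi$ is hyperbolic, and so is $\pi\ox\wh F_v$. Thus $i(\pi)=0$, whereas $i(\pi\ox\wh F_P)=2^{n-1}$ for all $P$.
\end{example}

\begin{example}
The completions in Theorem~\ref{thm:main} cannot be replaced by real closures. The form $N\x\qf{1,x,y,-xy}$ has Witt index $N$ over every real closure of $\R(x,y)$, but is anisotropic over $\R((x))((y))$.
\end{example}

\section{Residue Forms and Extensions of Odd Degree}\label{sec:res}

In this section $F$ has finite transcendence degree $n$ over $\R$, and $h$ is a form over an $F$-division algebra with involution $(D,\vt)$. It is convenient to work with
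\[\|h\|:=\rk h-2w(h).\]
Theorem~\ref{thm:ff} then takes the form
\[\|h\|\le\rk h_\an\le\|h\|+2^{n+1}\delta(D,\vt).\]
If $F$ is nonreal, then $\|h\|=0$. If $F=\R$, then $\|h\|=|\sign h|$. We reduce the computation of $\|h\|$ to these two cases.

\subsection{Residue Forms}
Let $v\in\Omega_F$ and $K=\wh F_v$. If $h_K$ is hyperbolic we put $\|h\|_v:=0$. Otherwise $D_K\simeq M_k(E)$ for a division algebra $E$, and $h_K$ corresponds under Morita equivalence to a hermitian form $g$ of rank $k\rk h$ over $E$, for some involution $\tau$. We have $i(N\x g)=k\,i(N\x h_K)$ for all $N$.

The valuation extends uniquely to $E$. Let $\Gamma_E$ be its value group and $\ol E$ its residue division algebra. Write $g\simeq\qf{a_1,\dots,a_p}_\tau$, where entries whose values agree modulo $2\Gamma_E$ have equal value. For each class $\gamma\in\Gamma_E/2\Gamma_E$ that occurs, choose an entry $a$ with value in $\gamma$. The residues of the elements $a^{-1}a_j$ with $v(a_j)=v(a)$ are the entries of a diagonal hermitian form $g_\gamma$ over $\ol E$, for the involution induced by $x\mapsto a^{-1}\tau(x)a$. Larmour's version of Springer's theorem for henselian fields \cite{La} gives
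\begin{equation}\label{eq:larmour}
i(N\x g)=\sum_\gamma i(N\x g_\gamma)\qquad\text{for all }N\ge1.
\end{equation}
The base field of $g_\gamma$ is a finite extension of the residue field of $v$, so it has transcendence degree less than $n$. We put
\[\|h\|_v:=\frac1k\sum_\gamma\|g_\gamma\|.\]
By \eqref{eq:larmour}, we have $\|h\|_v=\rk h-2w(h_K)$ in all cases.

\begin{theorem}\label{thm:rec}
If $F$ is formally real and $n\ge1$, then
\[w(h)=\inf_{v\in\Omega_F}w(h\ox\wh F_v),\qquad\text{that is,}\qquad\|h\|=\sup_{v\in\Omega_F}\|h\|_v.\]
\end{theorem}

\begin{proof}
Let $\omega$ be the infimum. Clearly $w(h)\le\omega$. Let $v\in\Omega_F$ and keep the notation above. The group $\Gamma_E$ is torsion-free of rational rank at most $n$, so there are at most $2^n$ forms $g_\gamma$. Applying Theorem~\ref{thm:ff} to each $N\x g_\gamma$ and using \eqref{eq:larmour}, we obtain
\[i(N\x h_K)\ge N\,w(h_K)-4^n\ge N\omega-4^n.\]
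This is also true when $h_K$ is hyperbolic. Every $\wh F_P$ is one of the fields $\wh F_v$, so Theorem~\ref{thm:local} gives $N\,w(h)\ge N\omega-4^n$ for all $N$. Hence $w(h)\ge\omega$.
\end{proof}

After at most $n$ steps this recursion expresses $\|h\|$ in terms of the Sylvester signatures of forms over $\R$, $\C$ and Hamilton's quaternions.

\subsection{Extensions of Odd Degree}
It is an open question, going back to \cite{BL}, whether anisotropic hermitian forms for an involution of the first kind stay anisotropic over extensions of odd degree. The answer is positive for quaternion algebras \cite{PSS} and for Galois extensions \cite{No}. We do not settle the question, but over the fields of this section we can bound the possible failure for all algebras and all extensions.

\begin{corollary}
Assume that $\dim_FD$ is a power of $2$, as is the case when $\vt$ is of the first kind. If $L/F$ is a finite extension of odd degree, then $w(h_L)=w(h)$, and
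\[i(h_L)\le i(h)+2^n\delta(D,\vt).\]
\end{corollary}

\begin{proof}
The second statement follows from the first by Theorem~\ref{thm:ff}. We prove the first by induction on $n$. It is clear if $F$ is nonreal or $F=\R$. Otherwise, by Theorem~\ref{thm:rec}, it suffices to show that $w(h_L)\le w(h_K)$ for every $K=\wh F_v$ with $v\in\Omega_F$. We may assume that $h_K$ is not hyperbolic. Some factor $K'$ of $L\ox_FK$ has odd degree over $K$, and $w(h_L)\le w(h_{K'})$. So it is enough to show that $w(g_{K'})=w(g)$.

Since $[E:K]$ is a power of $2$, the algebra $E':=E\ox_KK'$ is a division algebra. In residue characteristic zero there is no defect \cite{TW}, so
\[[\Gamma_{E'}:\Gamma_E]\,[\ol{E'}:\ol E]=[K':K]\]
is odd, and so is $[\ol{K'}:\ol K]$. Hence $\Gamma_E/2\Gamma_E\to\Gamma_{E'}/2\Gamma_{E'}$ is injective. Moreover $[\ol E:\ol K]$ and $[\ol{E'}:\ol{K'}]$ are powers of $2$ whose quotient is a quotient of odd integers, so they are equal. As $\ol E\ox_{\ol K}\ol{K'}$ is a division algebra, it maps isomorphically onto $\ol{E'}$.

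The residue forms of $g_{K'}$ are therefore obtained from the $g_\gamma$ by extensions of odd degree. By induction these extensions do not change the $w(g_\gamma)$, and \eqref{eq:larmour} gives $w(g_{K'})=w(g)$.
\end{proof}

\end{document}
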